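\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Ci}{\mathscr C^\infty}
\newcommand{\Lie}{\mathscr L}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathscr E}
\newcommand{\FD}{\mathfrak D}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\operatorname{ad}}
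\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sy}{\mathrm S}
\newcommand{\D}{\mathrm d}
\newcommand{\tM}{\widetilde M}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\half}{\tfrac12}

\title{$\g$-adapted Formalities, Projective Structures and Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $\g$-adapted formality morphism for every Lie group action
which preserves a linear connection, or only a projective structure. This
includes all proper actions and classifies their equivariant star products.
Under a natural condition on the order of the second Taylor coefficient, an
invariant projective structure is also necessary. Finally, we prove that the
quantization defined by a connection commutes with regular reduction of
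Poisson manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the range of validity of the equivariant
formality theorem and with its behaviour under phase space reduction.
Kontsevich \cite{K} classified star products on a manifold $M$ by means of an
$L_\infty$-quasi-isomorphism from the multivector fields $\Tp(M)$ to the
multidifferential operators $\Dp(M)$. Dolgushev \cite{D} made this morphism
equivariant for any group $G$ preserving a connection. Reduction requires
more than an invariant star product, namely a quantum momentum map. On
symplectic manifolds the resulting \emph{equivariant star products} were
classified by Reichert and Waldmann \cite{RW}, and their reduction is
understood by work of Fedosov and Reichert \cite{Fe,Re}.

For Poisson manifolds one works with curved Lie algebras, following a proposal
of Nest and Tsygan (see \cite{EdKS}). Esposito, Nest, Schnitzer and Tsygan
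\cite{ENST} isolated the condition that is needed. By a \emph{formality} we
mean an $L_\infty$-morphism $F\colon\Tp(M)\to\Dp(M)$ whose first Taylor
coefficient is the Hochschild--Kostant--Rosenberg map $\hkr$. It is called
\emph{$\g$-adapted} if it is $G$-equivariant and the fundamental vector fields
satisfy
\begin{equation}\label{eq:adapted}
F_k(\xi_M,\,\cdot\,,\dots,\,\cdot\,)=0
\qquad\text{for all }\xi\in\g\text{ and }k\ge2 .
\end{equation}
The main theorem of \cite{ENST} provides such an $F$ when $M$ is
\emph{equivariantly projective}, that is, when $TM$ is an equivariant direct
summand of $M\times V$ for a representation $V$. This is verified there for
compact groups acting on compact manifolds and for free proper actions, while
general proper actions are left open. The earlier preprint \cite{EdKS} states
a result for proper actions, but does not check \eqref{eq:adapted}. For
Dolgushev's morphism, compatibility with the curvature is reported in
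\cite{EKS2} under flatness assumptions.

One may expect the right hypothesis to be an invariant connection. It turns
out that less is needed. Recall that a \emph{projective structure} is a class
of torsion-free connections with the same unparametrized geodesics. We assume:
\begin{itemize}
\item[(H)] $G$ preserves a linear connection on $M$, or $\dim M\ge2$ and $G$
preserves a projective structure on $M$.
\end{itemize}
To state a converse, we say that $F$ has \emph{natural order} if
$F_2(\pi_1,\pi_2)(f,g)$, for bivector fields $\pi_1,\pi_2$, is a
multidifferential operator of total order at most $4$ in its four arguments,
whose principal symbol at each point $x$ is $\GL(T_xM)$-invariant.
Kontsevich's morphism has this property.

\begin{maintheorem}\label{main1}
If \emph{(H)} holds, there is a $\g$-adapted formality of natural order with
multidifferential Taylor coefficients. Conversely, if $\dim M\ge2$ and there
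is a $G$-equivariant formality of natural order, then $G$ preserves a
projective structure.
\end{maintheorem}

\begin{maintheorem}\label{main2}
If \emph{(H)} holds, this formality induces a bijection from the equivalence
classes of invariant formal Poisson structures with formal momentum map to the
equivalence classes of equivariant star products.
\end{maintheorem}

An equivariantly projective manifold inherits an invariant connection from
$M\times V$, so these statements contain the existence and classification
theorems of \cite{ENST}. They cover all proper actions, since these preserve a
Riemannian metric \cite{Pa}. They also cover $\mathrm{PGL}(n+1,\R)$ acting on
$\R P^n$, $n\ge2$, which preserves no connection and hence lies outside
Dolgushev's theorem as well. Some hypothesis is indispensable: both existence
statements fail for an action of $\R$ on $\R^2$
(Proposition~\ref{prop:counter}).

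Our last result answers, for the quantization constructed here, the question
which motivates \cite{ENST,EKS1,EKS2}. Let $F^\nabla$ be the formality that we
attach to a torsion-free connection $\nabla$ in Theorem~\ref{thm:conn}.

\begin{maintheorem}\label{main3}
Let $\nabla$ be invariant, let $(\pi,J)$ be an invariant formal Poisson
structure with formal momentum map $J=J_0+O(\hbar)$, and let $(\star,H)$ be
its quantization by $F^\nabla$. Suppose that $G$ acts freely on
$C=J_0^{-1}(0)\neq\emptyset$ and properly near $C$. Then, for any torsion-free
connection $\nabla'$ on $N=C/G$, the reduced star product $\star_\red$ is
equivalent to the quantization of $\pi_\red$ by $F^{\nabla'}$.
\end{maintheorem}

We use Fedosov resolutions \cite{CFT,D} instead of the $G_\infty$ zig-zag of
\cite{ENST}. The main point is to modify Dolgushev's gauge fixing by the
exponential of a contraction, as in the Mathai--Quillen--Kalkman isomorphism
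\cite{MQ,Ka}. The role of the principal connection in that isomorphism is
played by the projection of $\Tp(M)$ onto vector fields, which is equivariant
under all diffeomorphisms. The passage to projective structures uses the
Thomas cone and divergence-free lifts, an idea due to Bordemann \cite{Bo} in
the case of symmetric tensors. Projectively invariant star products on
cotangent bundles were obtained by Fox \cite{Fo}. The converse in Main
Theorem~\ref{main1} is modelled on the theorem of Gutt and Rawnsley \cite{GR2}
that a natural symplectic star product determines a connection.

Section~\ref{sec:prelim} fixes conventions and recalls the results we use.
Section~\ref{sec:conn} treats connections, and Section~\ref{sec:proj}
completes the proof of Main Theorem~\ref{main1}. Section~\ref{sec:class}
contains the classification and the counterexample, and
Section~\ref{sec:red} deals with reduction.

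\section{Preliminaries}\label{sec:prelim}

Multidifferential operators vanish on constants, $\partial$ is the Hochschild
differential and $n=\dim M$. Commutators are graded and signs follow the
Koszul rule. We choose conventions with $[\pi,f]=\{f,\cdot\}$ and
$[\star,f]=[f,\cdot]_\star$. Classical and quantum momentum maps are
equivariant linear maps $\g\to\Ci(M)[[\hbar]]$ with
\[
\{J_\xi,\cdot\}=\xi_M,\qquad [H_\xi,\cdot]_\star=\hbar\,\xi_M ,
\]
respectively. The convention of \cite{ENST} is obtained by changing their
sign.

\subsection{Convolution algebras}

Let $S=\bigoplus_{k\ge0}\Sy^k(\Tp(M)[1])$ be the Chevalley--Eilenberg
coalgebra. For a graded space $V$ put $\Conv(V)=\operatorname{Hom}(S,V)$. This
space is complete for the filtration by the \emph{arity} $k$, and it carries
the differential $\D_S$ dual to that of $S$. Multilinear operations on the
coefficients extend by convolution. If $V$ is a DGLA, so is $\Conv(V)$, and its
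Maurer--Cartan elements of positive arity are the $L_\infty$-morphisms
$\Tp(M)\to V$. The identity of $\Tp(M)$ corresponds to an element $\gamma$ of
arity one with $\D_S\gamma+\half[\gamma,\gamma]=0$.

For a vector field $X$ let $i_X$ be the insertion of $X$ as an argument, with
the sign for which $i_X\gamma=X$. It has degree $-1$, lowers the arity by one
and is a derivation of all convolution operations. The commutator
$[\D_S,i_X]$ is the action of $X$ on the arguments.

\subsection{Kontsevich's morphism}

Let $U$ be Kontsevich's formality for the formal neighbourhood of $0$ in
$\R^n$. We use the following facts from \cite[Sections 6 and 7]{K}; see also
\cite[Theorem 1]{D}.

The map $U_k$ is a sum over graphs without loops or multiple edges. A graph has
$k$ aerial vertices, which carry the multivector fields, and ground vertices,
which carry the functions. Every edge differentiates its target. The weight of
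a graph does not depend on $n$. It is the integral, over configurations in the
upper half-plane modulo the affine group, of a product of one-forms, one for
each edge and depending only on its end points. A constant bivector gives the
Moyal product. The morphism $U$ is $\GL(n)$-equivariant. For $k\ge2$, the map
$U_k$ vanishes if all arguments are vector fields, and also if one argument is
a linear vector field.

We extend $U$ multilinearly over graded commutative coefficients. For $v$ of
degree one write
\[
U_*(v)=\sum_{k\ge1}\tfrac1{k!}U_k(v,\dots,v),\qquad
U_v'(w)=\sum_{k\ge0}\tfrac1{k!}U_{k+1}(w,v,\dots,v).
\]
If $\D$ and $j$ are derivations of the coefficients, $\D$ has degree one, and
$l$ is a linear vector field, then
\begin{gather}
(\D+\partial)U_*(v)+\half[U_*(v),U_*(v)]=U'_v\bigl(\D v+\half[v,v]\bigr),
\label{eq:U1}\\
jU_*(v)=U_v'(jv),\qquad U_v'(l)=l. \label{eq:U2}
\end{gather}

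\subsection{The Fedosov resolution}

We recall \cite[Section 3]{D}. Let $\nabla$ be torsion-free, and let
$\W=\widehat\Sy T^*M$ with fibre coordinates $y^i$. The connection $\nabla$
determines a flat connection $D$ on $\W$. Locally $D=\D+B$, where
$B=-\D x^i\,\partial/\partial y^i+O(y)$ is a one-form with values in fibrewise
vector fields. A change of frame modifies $B$ by a linear vector field.
Functions, multivector fields and multidifferential operators on $M$ are
identified with the flat sections of their fibrewise versions. This
identification, denoted by $\tau$, preserves all the algebraic operations. It
identifies $\W$ with the bundle of infinite jets.

Let $(\FD,D+\partial)$ be the DGLA of forms with values in fibrewise
multidifferential operators. Write $\delta=\D x^i\,\partial/\partial y^i$, let
$\delta^{-1}$ be its standard homotopy, and put
$h=-\delta^{-1}\sum_{m\ge0}((D+\delta)\delta^{-1})^m$. This operator lowers the
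form degree by one and anticommutes with $\partial$, since $D$, $\delta$ and
$\delta^{-1}$ do. We have
\begin{equation}\label{eq:contr}
\id-\tau\sigma=[D+\partial,h],\qquad \sigma\tau=\id,\qquad h\tau=0 .
\end{equation}
Here $\sigma\colon\FD\to\Dp(M)$ takes the zero-form part, applies it to jets of
functions and evaluates at $y=0$. All these constructions are natural in
$(M,\nabla)$. In a chart, their Taylor coefficients in $y$ are universal
polynomials in the derivatives of the Christoffel symbols and of the inputs.

Let $X$ be a vector field and $\iota_X$ the contraction of forms. The Lie
derivative on $\Omega(M,\W)$ is locally $\Lie_X=[\iota_X,\D]+l_X$, where $l_X$
is a linear fibrewise vector field. We call $X$ \emph{affine} if
$\Lie_X\nabla=0$.

\begin{lemma}\label{lem:affine}
If $X$ is affine, then $\tau X+\iota_XB=l_X$. Hence
$[\iota_X,D]=\Lie_X-\ad\tau X$ on $\FD$.
\end{lemma}

\begin{proof}
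The operator $\Lie_X-[\iota_X,D]$ on $\Omega(M,\W)$ is the fibrewise vector
field $l_X-\iota_XB$, whose value at $y=0$ is $X$. It commutes with $D$,
because $X$ is affine and $D^2=0$. So it is flat, and it equals $\tau X$.
\end{proof}

\section{A $\g$-adapted formality from a connection}\label{sec:conn}

\begin{theorem}\label{thm:conn}
To every torsion-free connection $\nabla$ one can attach a formality
$F^\nabla$, naturally in $(M,\nabla)$, such that $F_k^\nabla(X,\dots)=0$ for
all $k\ge2$ and all affine $X$. Its Taylor coefficients are multidifferential
operators, given in charts by universal polynomials in the Christoffel symbols
and their derivatives.
\end{theorem}

We work in the DGLA $\Conv(\FD)$ with differential
$\mathbf d=\D_S+D+\partial$. The operator $j_X=i_X+\iota_X$ is a derivation of
its bracket. Let $\mathbf L_X$ be the action of $X$ on arguments and values
together. For affine $X$, Lemma~\ref{lem:affine} gives
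\begin{equation}\label{eq:cartan}
[j_X,\mathbf d]=\mathbf L_X-\ad\tau X ,
\end{equation}
and $\mathbf L_X$ annihilates every element constructed naturally from
$\nabla$. We start from Dolgushev's twisted morphism
\[
\Phi=U_*(B+\tau\gamma)-B .
\]
In each arity the sum is finite, since $B$ is a one-form.

\begin{lemma}\label{lem:Phi}
$\Phi$ is a globally defined Maurer--Cartan element of positive arity. For all
affine $X$ it satisfies
\begin{equation}\label{eq:j}
j_X\Phi=\tau X .
\end{equation}
\end{lemma}

\begin{proof}
Linear vector fields do not contribute to $U_k$ for $k\ge2$, so $\Phi$ does
not depend on the frame. Its part of arity zero is $U_*(B)-B=0$. The element
$B+\tau\gamma$ is Maurer--Cartan for $\D+\D_S$, so \eqref{eq:U1} shows that
$\Phi$ is Maurer--Cartan for $\mathbf d$. Finally, $j_X(B+\tau\gamma)=l_X$ is
linear by Lemma~\ref{lem:affine}. Thus \eqref{eq:U2} yields
$j_X\Phi=l_X-\iota_XB=\tau X$.
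\end{proof}

For $b$ of degree zero and positive arity, the gauge transform
$\Phi_t=e^{tb}\cdot\Phi$ is the solution of
$\dot\Phi_t=[b,\Phi_t]-\mathbf db$. We call $b$ \emph{basic} if
$j_Xb=0=\mathbf L_Xb$ for all affine $X$. The basic elements form a closed Lie
subalgebra.

\begin{lemma}\label{lem:basic}
Gauge transformations by basic elements preserve \eqref{eq:j}.
\end{lemma}

\begin{proof}
By \eqref{eq:cartan} we have $j_X\mathbf db=-[\tau X,b]$. Hence
$Z_t=j_X\Phi_t-\tau X$ satisfies $\dot Z_t=[b,Z_t]$, and $Z_0=0$ implies
$Z_t=0$.
\end{proof}

To produce basic elements, let $\theta$ be the component of $\gamma$ with
values in vector fields. It is natural and has degree one, and
$i_X\theta=X$. Convolution of $\theta$ with the contraction defines an operator
$\iota_\theta$ of degree zero on $\Conv(\FD)$. It raises the arity by one and
lowers the form degree by one. Since $[i_X,\iota_\theta]=\iota_X$ and
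$[\iota_X,\iota_\theta]=0$, we obtain
\begin{equation}\label{eq:MQ}
j_X\,e^{-\iota_\theta}=e^{-\iota_\theta}\,i_X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Suppose that $\Psi$ is a natural Maurer--Cartan element of positive arity which
satisfies \eqref{eq:j}. Suppose also that its components $\Psi_m$ of arity
$m<k$ take values in $\tau\Dp(M)$. For $k=1$ we take $\Psi=\Phi$. Put
\[
b_k=e^{-\iota_\theta}\,h\Psi_k .
\]
The part of \eqref{eq:j} of arity $k-1$ reads
$i_X\Psi_k+\iota_X\Psi_{k-1}=\delta_{k1}\tau X$. The second term vanishes,
because $\Psi_{k-1}$ takes values in zero-forms. As $h\tau=0$, we get
$i_Xh\Psi_k=0$. By \eqref{eq:MQ} and naturality, $b_k$ is basic. So
$e^{b_k}\cdot\Psi$ again satisfies \eqref{eq:j}.

This gauge transformation does not change the components of arity less than
$k$. By \eqref{eq:contr}, it replaces $\Psi_k$ with
\[
\Psi_k-(D+\partial)h\Psi_k=\tau\sigma\Psi_k+h(D+\partial)\Psi_k .
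\]
The Maurer--Cartan equation expresses $(D+\partial)\Psi_k$ through
$\D_S\Psi_{k-1}$ and brackets of lower components. All of these take values in
$\tau\Dp(M)$, so the last term is zero. This completes the inductive step.

Since $b_k$ has arity at least $k$, the process converges. We obtain a natural
basic element $b$ and an $L_\infty$-morphism $F^\nabla$ with
\begin{equation}\label{eq:gauge}
e^b\cdot\Phi=\tau F^\nabla .
\end{equation}
Now $\iota_X\tau=0$, so \eqref{eq:j} becomes $i_XF^\nabla=X$. In positive arity
this is the required vanishing. Moreover $F_1^\nabla=\sigma\Phi_1=\hkr$,
because the zero-form part of $\Phi_1$ is $\hkr\circ\tau$.

For inputs of fixed degrees, $F_k^\nabla$ is obtained by finitely many
applications of $\tau$, $U_m$, $D$, $\partial$, $h$, brackets and contractions,
followed by $\sigma$. It therefore involves only finitely many Taylor
coefficients in $y$. This gives the last assertion.
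\end{proof}

If $G$ preserves a connection, it preserves its torsion-free part $\nabla$, and
then $F^\nabla$ is $\g$-adapted.

\section{Projective structures}\label{sec:proj}

In this section $n\ge2$, unless we are given an invariant connection.

\subsection{Descent from the Thomas cone}

Let $\tM\to M$ be the principal $\R$-bundle of positive densities. A chart $x$
on $M$ gives coordinates $(x,t)$ for the density $e^t|\D x|$. We use the
classical theorem of Thomas \cite{Th}; see also \cite[Section 5]{Bo}.

\begin{theorem}[Thomas]\label{thm:thomas}
A projective structure on $M$ determines naturally an $\R$-invariant
torsion-free connection $\tn$ on $\tM$. It satisfies $\tn E=\id$, where $E$ is
a nonzero constant multiple of $\partial_t$. Its Christoffel symbols are
universal polynomials in those of any connection in the projective class and
their first derivatives.
\end{theorem}

\begin{lemma}\label{lem:lift}
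There is a natural morphism of graded Lie algebras
$\ell\colon\Tp(M)\to\Tp(\tM)^\R$ which splits the projection. On vector fields
it is the canonical lift.
\end{lemma}

\begin{proof}
The density $e^t|\D x\,\D t|$ on $\tM$ does not depend on the chart. Its
divergence operator $\widetilde\Delta$ is a derivation of the Schouten bracket.
So the invariant divergence-free multivector fields form a Lie subalgebra.

Write $\vartheta=\partial_t$, regarded as an odd variable, and let $\Delta$ be
the divergence of $|\D x|$. On invariant multivector fields we have
$\widetilde\Delta=\Delta+\partial/\partial\vartheta$. Its kernel consists of
the elements $Y-\vartheta\wedge\Delta Y$ with $Y\in\Tp(M)$. The projection is a
Lie algebra morphism, and it maps this kernel isomorphically onto $\Tp(M)$.
Let $\ell$ be the inverse. The canonical lift of a vector field preserves the
density, so it lies in the kernel.
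\end{proof}

Restriction to invariant functions is a DGLA morphism
$\rho\colon\Dp(\tM)^\R\to\Dp(M)$. By naturality, $F^{\tn}$ preserves
$\R$-invariants. So we can define
\begin{equation}\label{eq:Fproj}
F=\rho\circ F^{\tn}\circ\ell .
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{main1}, existence]
The morphism \eqref{eq:Fproj} is natural in the projective structure, and
$F_1=\hkr$. If $G$ preserves the projective structure, then $\ell(\xi_M)$ is
affine for $\tn$. Hence $F$ is $\g$-adapted by Theorem~\ref{thm:conn}.

It remains to see that $F$ and $F^\nabla$ have natural order. In both cases
$F_2(\pi_1,\pi_2)(f,g)$ is a universal polynomial in derivatives of the
arguments and of Christoffel symbols $\Gamma$, and it is equivariant under
linear changes of coordinates. Homotheties show that, in each monomial, the
number of derivatives and the number of factors $\Gamma$ add up to $4$. So the
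total order is at most $4$. The part of order $4$ does not involve $\Gamma$ and
is $\GL(n)$-invariant.
\end{proof}

\subsection{An equivariant Hochschild--Kostant--Rosenberg theorem}

The classification also requires an equivariant homotopy inverse of $\hkr$.
For invariant connections this is known \cite{DESW}. In the projective case we
extend Bordemann's lift of symmetric tensors to all contravariant tensors.

\begin{lemma}\label{lem:tensor}
The projection $\Gamma(T\tM^{\otimes k})^\R\to\Gamma(TM^{\otimes k})$ has a
right inverse $s\mapsto\tilde s$ which is natural in the projective structure.
\end{lemma}

\begin{proof}
Let $\mathscr N_m$ be spanned by the invariant tensors having $E$ in at least
$m$ slots. Then $\mathscr N_1$ is the kernel of the projection, and
\[
\mathscr N_m/\mathscr N_{m+1}=\bigoplus_{|I|=m}\Gamma(TM^{\otimes(k-m)}),
\]
where $I$ is the set of slots occupied by $E$. Let $K_i$ take the
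$\tn$-divergence in slot $i$ and then insert $E$ in that slot. The operator
$K=\sum_iK_i$ maps $\mathscr N_0$ into $\mathscr N_1$.

Let $s$ have $E$ in the slots of $I$ and an invariant tensor $s'$ in the other
slots. From $\tn E=\id$ and the absence of torsion we get
$\tn_Es'=(k-m)s'$. The Leibniz rule now gives
\begin{align*}
K_is&=\bigl((n+1)+(m-1)+(k-m)\bigr)s=(n+k)s &&\text{for } i\in I,\\
K_is&\equiv\sum_{i'\in I}(i\,i')\,s \pmod{\mathscr N_{m+1}}
&&\text{for } i\notin I,
\end{align*}
where $(i\,i')$ exchanges two slots. So $K$ preserves the filtration. On
$\mathscr N_m/\mathscr N_{m+1}$ it is $m(n+k)\,\id$ plus a bundle endomorphism.
Choose a permutation-invariant norm on the tensors at a point, and add these
norms over $I$. Then the endomorphism has norm at most $m(k-m)$, which is less
than $m(n+k)$ for $m\ge1$. Hence $K$ is invertible on $\mathscr N_1$. It
follows that $\ker K$ is a natural complement of $\mathscr N_1$.
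\end{proof}

\begin{proposition}\label{prop:hkr}
If \emph{(H)} holds, $\hkr$ is a $G$-equivariant chain homotopy equivalence.
\end{proposition}

\begin{proof}
Filter $\Dp(M)$ by total order. The associated graded complex is the sum of the
spaces $\Gamma(\Sy^{a_1}TM\otimes\dots\otimes\Sy^{a_m}TM)$ with $a_i\ge1$. Its
differential $\partial_0$ is induced by a $\GL(n)$-equivariant linear map, and
its cohomology is $\Tp(M)$ by the algebraic Hochschild--Kostant--Rosenberg
theorem. By complete reducibility it has a natural contraction onto $\Tp(M)$
which preserves the order.

Identifying functions on $M$ with invariant functions on $\tM$, put
\[
\Op(s)(f_1,\dots,f_m)=
\bigl\langle\tilde s,\ \tn^{a_1}f_1\otimes\dots\otimes\tn^{a_m}f_m\bigr\rangle .
\]
In the case of an invariant connection use $s$ and $\nabla$ instead. The
principal symbol of $\Op(s)$ is $s$, so $\Op$ is an equivariant bijection. On
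multivector fields it is $\hkr$. The perturbation
$\Op^{-1}\partial\Op-\partial_0$ lowers the order and vanishes on multivector
fields. The homological perturbation lemma therefore applies, and it changes
neither the inclusion nor the zero differential of $\Tp(M)$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Main Theorem~\ref{main1}, converse]
Let $F$ be equivariant and of natural order. Fix a chart and decompose
$F_2(\pi,\pi)$ according to the total order $r\le4$ in the two functions. Write
$V=\R^n$. By the first fundamental theorem of invariant theory there are no
nonzero $\GL(V)$-equivariant maps
\begin{equation}\label{eq:FFT}
\Lambda^2V\otimes\Lambda^2V\to\Sy^4V,\qquad
\Lambda^2V\otimes V^*\otimes\Lambda^2V\to\Sy^3V .
\end{equation}
Indeed, in each case both indices of one bivector are symmetrized.

Since $F_1=U_1$, the difference $F_2(\pi,\pi)-U_2(\pi,\pi)$ is a Hochschild
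cocycle. Its part with $r=4$ is therefore $\partial Z$, where $Z$ is
homogeneous of order $4$. The total symmetrization of the symbol of
$\partial Z$ is $\pm(2^4-2)$ times the symbol of $Z$. As $F$ and $U$ have
natural order, it is given by a map of the first kind in \eqref{eq:FFT}. So
$Z=0$, and the part of $F_2(\pi,\pi)$ with $r=4$ is the Moyal term
\[
c\,\pi^{ij}\pi^{kl}\,\partial_i\partial_kf\,\partial_j\partial_lg,\qquad c\ne0 .
\]
In the part with $r=3$, the terms containing a derivative of $\pi$ belong to
the principal symbol. By \eqref{eq:FFT} they disappear under total
symmetrization.

For a function $\varphi$, let $P(\pi,\varphi)$ be the coefficient of $t^3$ in
the polynomial $e^{-2t\varphi}F_2(\pi,\pi)(e^{t\varphi},e^{t\varphi})$. It is
globally defined and $G$-equivariant. If $F$ has complex coefficients, we take
the real part. By the above, for each torsion-free $\nabla$ there is a unique
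bundle map $\Sigma^\nabla\colon\Sy^2\Lambda^2TM\to\Sy^3TM$ such that
\[
\tfrac1{2c}P(\pi,\varphi)=(\nabla\D\varphi)(v,v)
+\Sigma^\nabla(\pi,\pi)(\D\varphi,\D\varphi,\D\varphi),
\qquad v=\pi(\D\varphi,\cdot).
\]
For $\Gamma\in\Gamma(\Sy^2T^*M\otimes TM)$ we find
$\Sigma^{\nabla+\Gamma}=\Sigma^\nabla+\mathsf m(\Gamma)$, where
\[
\mathsf m(\Gamma)(\pi,\pi)(\alpha,\alpha,\alpha)=\alpha(\Gamma(v,v)),
\qquad v=\pi(\alpha,\cdot).
\]
For $\alpha\ne0$, the vector $v$ runs through $\ker\alpha$ as $\pi$ varies.
Hence $\mathsf m(\Gamma)=0$ if and only if $\Gamma(v,v)$ is proportional to $v$
for all $v$. This says that $\Gamma$ is a projective change.

By complete reducibility there is a $\GL(V)$-equivariant linear map
$\mathsf m'$ with $\mathsf m\mathsf m'\mathsf m=\mathsf m$. Replacing $\nabla$
by $\nabla+\Gamma$ changes the connection $\nabla-\mathsf m'(\Sigma^\nabla)$ by
$\Gamma-\mathsf m'\mathsf m\Gamma\in\ker\mathsf m$. Its projective class thus
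depends only on $P$, and it is $G$-invariant.
\end{proof}

\begin{remark}\label{rem:product}
The condition on the order cannot be omitted. Let $M=M_1\times M_2$ be a
product of projective manifolds. On $\tM_1\times\tM_2$ the two partial
divergences are derivations of the Schouten bracket. The
$\R^2$-invariant multivector fields annihilated by both are the elements
$\exp(-\vartheta_1\Delta_1-\vartheta_2\Delta_2)Y$ with $Y\in\Tp(M)$. So
\eqref{eq:Fproj}, with the product connection, gives an adapted formality for
the product of the projective groups.

For $M_1=M_2=\R P^2$ this group preserves no projective structure on $M$. To
see this, take $X=x^1(x^1\partial_1+x^2\partial_2)$ on the first factor. It
vanishes to second order at the origin, so there $\Lie_X\nabla$ is the Hessian
of $X$, for every $\nabla$. This Hessian is not a projective change on the
product.
\end{remark}

\section{Equivariant star products}\label{sec:class}

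As in \cite{ENST}, consider the DGLAs
\[
T_\g=(\Sy\g^*\otimes\Tp(M))^G,\qquad D_\g=(\Sy\g^*\otimes\Dp(M))^G,
\]
where $\g^*$ has degree two. Both contain the closed central element
$\lambda\colon\xi\mapsto\xi_M$. Two equivariant star products are equivalent if
an invariant series $\id+O(\hbar)$ of differential operators intertwines both
the products and the quantum momentum maps. Classical equivalences are the
exponentials of invariant formal vector fields divisible by $\hbar$.

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Extend $F$ multilinearly over $\Sy\g^*$ and restrict to invariants. By
Proposition~\ref{prop:hkr}, this is an $L_\infty$-quasi-isomorphism
$T_\g\to D_\g$. Adjoin to both DGLAs a central element $\varepsilon$ of degree
one with differential $\lambda$. Set $F_1(\varepsilon)=\varepsilon$ and
$F_k(\varepsilon,\dots)=0$ for $k\ge2$. The new $L_\infty$-equations are
$F_1(\lambda)=\lambda$ and $F_k(\lambda,\dots)=0$ for $k\ge2$, and they hold by
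\eqref{eq:adapted}. By the five lemma, the extension is again a
quasi-isomorphism.

An $L_\infty$-quasi-isomorphism induces a bijection between gauge classes of
Maurer--Cartan elements in $\hbar L[[\hbar]]$, for $L$ its source and target
\cite{K,DR}. The coefficient of $\varepsilon$ is preserved by $F$ and by gauge
transformations, so we may fix it to be $\hbar^2$. The Maurer--Cartan elements
are then
\[
\hbar^2\varepsilon+\hbar\pi-\hbar J\qquad\text{and}\qquad
\hbar^2\varepsilon+(\star-\mu)-\hbar H ,
\]
where $\mu$ is the pointwise product. Their equations say exactly that
$(\pi,J)$ and $(\star,H)$ are the objects to be classified. The elements of
degree zero are the invariant vector fields and the invariant differential
operators, so gauge equivalence is the equivalence described above.
\end{proof}

For degree reasons the quantization is given by
\begin{equation}\label{eq:quant}
\star=\mu+\sum_{k\ge1}\frac{\hbar^k}{k!}F_k(\pi,\dots,\pi),\qquad
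H_\xi=\sum_{k\ge0}\frac{\hbar^k}{k!}F_{k+1}(J_\xi,\pi,\dots,\pi).
\end{equation}

Hamiltonian actions without invariant star products are known, see Tang
\cite{Ta}. The next example shows that a single flow on the plane suffices.

\begin{proposition}\label{prop:counter}
Let $\R$ act on the symplectic plane by the flow of the Hamiltonian vector
field $X=x^2\partial_p$. No star product deforming the Poisson bracket is
invariant. In particular, there is no equivariant formality.
\end{proposition}

\begin{proof}
We first claim that if $[T,X]$ has order at most $m$, then $T$ is the sum of an
operator commuting with $X$ and an operator of order at most $m$. Let
$\alpha,\beta$ be the symbols of $\partial_x,\partial_p$. If $T$ has order
greater than $m$, its principal symbol is annihilated by
$x\partial_p-2\beta\partial_\alpha$. For $x\ne0$ it is therefore of the form
$\sum f_{ab}(x)\beta^a(x\alpha+2p\beta)^b$, with $a+b$ fixed. Setting
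$\alpha=0$ and $\beta=1$ shows that each $f_{ab}$ extends smoothly to $x=0$.
The operators $f_{ab}(x)$, $\partial_p$ and $x\partial_x+2p\partial_p$ commute
with $X$. So we can lower the order of $T$, and the claim follows.

Every star product for this bracket is equivalent to the Moyal product, whose
derivations have the form $\hbar^{-1}[K,\cdot]$ with $K$ a formal function; see
\cite{GR1}. An invariant star product would thus give
$T=\exp(\hbar T_1+\hbar^2T_2+\cdots)$ with
\[
TXT^{-1}=X+\hbar Y_1+\hbar^2(Y_2+c\,\partial_p^3)+\cdots,
\]
where $Y_1,Y_2$ are vector fields and $c\ne0$. At order $\hbar$ the claim gives
$T_1=T'+Y$, where $[T',X]=0$ and $Y$ has order at most one. At order $\hbar^2$
we then obtain
\[
\bigl[T_2+\half[T',Y],X\bigr]=c\,\partial_p^3+(\text{order}\le1).
\]
By the claim, we may replace the first entry of the commutator with an operator
of order at most three. Then the symbol of order three of the left-hand side is
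a Poisson bracket with $x^2\beta$. It vanishes at $x=0$, a contradiction.
\end{proof}

\section{Quantization commutes with reduction}\label{sec:red}

We place ourselves in the setting of Main Theorem~\ref{main3} and write
$\pr\colon C\to N$. Freeness implies that $0$ is a regular value of $J_0$. All
constructions are local around $C$. By \cite[Lemma 3]{BHW} we may therefore
assume that $M$ is an invariant neighbourhood of $C$ in $C\times\g^*$ and that
$J_0$ is the second projection. Let $\bar\varphi$ be the pull-back to $M$ of a
formal function $\varphi$ on $N$. The reduced structures
\cite{BHW,GW,EKS1,EKS2} are characterized by
\begin{equation}\label{eq:red}
\{\bar\varphi,\bar\varphi'\}\equiv\overline{\{\varphi,\varphi'\}_\red},
\qquad
\bar\varphi\star\bar\varphi'\equiv\overline{\varphi\star_\red\varphi'},
\end{equation}
modulo the ideal generated by $J(\g)$ and the left ideal generated by $H(\g)$,
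respectively. Equivalent structures have equivalent reductions.

An equivariant map $M\to\g^*$ is an invariant vector field in the direction of
$\g^*$. So we can remove the higher terms of $J$, order by order, by a
classical equivalence. We assume from now on that $J=J_0$. Let $\star_N$ be the
quantization of $\pi_\red$. We shall construct a bimodule for $\star$ and
$\star_N$, by splitting off a Weyl algebra from the jets along $C$.

\subsection{Fedosov data}

The following is an equivariant form of the framework of \cite{CFT}. Let $Q$ be
a $G$-manifold. Let $\W$ now denote the bundle of formal functions, with
coefficients in formal series in $\hbar$, on the fibres of a $G$-vector bundle
over $Q$. We write $\iota_\xi$ and $\Lie_\xi$ for the operators of $\xi\in\g$.

\begin{definition}
A \emph{classical datum} $(\varpi,D,\varrho)$ consists of a fibrewise Poisson
structure $\varpi$, a connection $D$ acting by Poisson derivations, and
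$\varrho(\xi)=r+k_\xi$, where $r\in\Omega^2(Q,\W)$ and
$k\in\g^*\otimes\Gamma(\W)$. All of them are invariant, and
\begin{equation}\label{eq:datum}
(D-\iota_\xi)^2+\Lie_\xi=\{\varrho(\xi),\cdot\},\qquad
(D-\iota_\xi)\varrho(\xi)=0 .
\end{equation}
A \emph{quantum datum} $(\circ,\widehat D,R)$ is defined in the same way, with
a fibrewise star product $\circ$ and its commutator. Here $\widehat D$ acts by
series of fibrewise differential operators, and $R$ may have a simple pole in
$\hbar$.
\end{definition}

By Lemma~\ref{lem:affine}, the \emph{jets} $(\tau\pi,D,\tau J)$ and
$(\tau{\star},D,\hbar^{-1}\tau H)$ are data on $M$. We may restrict them to
$C$.

In a local frame write $D=\D+B$ and $\Lie_\xi=[\iota_\xi,\D]+l_\xi$. The
conditions on a classical datum are the components of the equation
\[
(\D-\iota_\xi)\beta+\half[\beta,\beta]+l_\xi=0,\qquad
\beta=\hbar\varpi+B-\hbar^{-1}\varrho .
\]
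Those on a quantum datum are the components of the same equation, with
$\partial$ added to the differential, for $(\circ-\mu)+\widehat B-R$. By
\eqref{eq:U1} and \eqref{eq:U2}, $U_*(\beta)$ defines a quantum datum,
independently of the frame. We call it the \emph{quantization} of the classical
datum. By degree, it is given by
\begin{equation}\label{eq:CFT}
\circ=\mu+U_*(\hbar\varpi),\qquad
\widehat B=U'_{\hbar\varpi}(B),\qquad
R=\hbar^{-1}U'_{\hbar\varpi}(\varrho)+R' .
\end{equation}
Here $R'=O(\hbar)$ collects the terms with two entries $B$ and all others
$\hbar\varpi$.

An \emph{equivalence} $(T,\eta)$ of quantum data consists of an equivariant
isomorphism $T$ of the bundles of algebras and an invariant one-form $\eta$
with values in $\hbar^{-1}\W$. We require that, after identification by $T$,
\begin{equation}\label{eq:equiv}
\widehat D_1=\widehat D_0+[\eta,\cdot]_\circ,\qquad
R_1=R_0+(\widehat D_0-\iota_\xi)\eta+\eta\circ\eta .
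\end{equation}
Equivalences can be composed and inverted.

\begin{lemma}\label{lem:homotopy}
Consider a quantum datum on $Q\times[0,1]$. Suppose that the $\D t$-part of its
connection is, modulo $\hbar$, a $t$-independent vector field vanishing to
second order. Then its two ends are equivalent. The map $T$ is the parallel
transport, and $\eta=\int_0^1c_t\,\D t$, where $\D t\wedge c_t$ is the
transported $\D t$-part of $R$.
\end{lemma}

\begin{proof}
The parallel transport exists modulo $\hbar$ by the assumption, and then to all
orders by variation of constants. It is a formal diffeomorphism composed with a
series of differential operators. After transport the product is constant in
$t$, and the $\D t$-parts of \eqref{eq:datum} read
\[
\partial_t\widehat D_t=[c_t,\cdot]_\circ,\qquad
\partial_tR_t=(\widehat D_t-\iota_\xi)c_t .
\]
Integration gives \eqref{eq:equiv}.
\end{proof}

\begin{lemma}\label{lem:jets}
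The quantization of the jets of $(\pi,J)$ is equivalent to the jets of
$(\star,H)$, with $T=\id+O(\hbar)$ and $\eta=O(\hbar)$.
\end{lemma}

\begin{proof}
Put $\Pi=\hbar\pi-\hbar^{-1}J(\xi)$, where $\xi$ is regarded as a variable of
degree two, and let $\ev\Psi=\Psi(e^\Pi)$ for $\Psi\in\Conv(\FD)$. The map
$\ev$ preserves brackets, since $e^\Pi$ is group-like. We have
$\half[\Pi,\Pi]=-\xi_M$, so the codifferential of $S$ acts on $e^\Pi$ as
multiplication by $\pm\xi_M$. This gives
$\ev\circ\D_S=\ev\circ\,i_{\xi_M}$, as one checks the sign on $\gamma$.

Take $b$ from \eqref{eq:gauge}. The element
$\Psi=e^{tb}\cdot\Phi-\D t\,b$ is Maurer--Cartan over $M\times[0,1]$. It
satisfies \eqref{eq:j} by Lemma~\ref{lem:basic}. Hence
$\ev\D_S\Psi=\tau\xi_M-\iota_\xi\ev\Psi$, and therefore
\[
(\D t\,\partial_t+D+\partial-\iota_\xi)\ev\Psi+\half[\ev\Psi,\ev\Psi]
+\tau\xi_M=0 .
\]
By Lemma~\ref{lem:affine}, this says that $B+\ev\Psi$ is a quantum datum. At
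$t=0$ it is the quantization of the jets of $(\pi,J)$. At $t=1$ it is the jets
of $(\star,H)$, by \eqref{eq:quant}. For degree reasons $\ev b$ does not
involve $J$, so it is $O(\hbar)$. Now apply Lemma~\ref{lem:homotopy}.
\end{proof}

\subsection{A normal form along $C$}

Let $(\tau\pi_\red,D_N,0)$ be the jets on $N$, defined on the bundle $\W_N$ by
means of $\nabla'$. Let $u^a$ and $p_a$ be dual linear coordinates on $\g$ and
$\g^*$. On $C$ consider the $G$-bundle
\[
\W'=(\pr^*\W_N)[[u,p]],\qquad
\varpi'=\tau\pi_\red+\partial_{p_a}\wedge\partial_{u^a},\qquad
D_0=\pr^*D_N ,
\]
where $D_0$ annihilates $u$ and $p$. The linear action of $\xi$ on $(u,p)$ has
a Hamiltonian $k^0_\xi$ which is bilinear in $u$ and $p$. Thus
$(\varpi',D_0,k^0)$ is a classical datum.

Let $\W$ be the bundle of jets of $M$, restricted to $C$, and let $I$ be the
ideal generated by $\tau J(\g)$. Then $\W/I$ is the bundle of jets of $C$. Its
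subalgebra annihilated by $\{I,\cdot\}$ is $\pr^*\W_N$, with its Poisson
structure and its connection. We call this the \emph{reduced algebra}. The
ideal $(p)\subset\W'$ has the same reduced algebra.

\begin{lemma}\label{lem:normal}
There are an equivariant Poisson isomorphism $\psi\colon\W\to\W'$ with
$\psi(I)=(p)$ and an invariant one-form $a$ with values in $(p)$ such that
\[
\psi D\psi^{-1}=D_0+\{a,\cdot\},\qquad
\psi(\tau J_\xi)=k_\xi^0+(D_0-\iota_\xi)a+\half\{a,a\}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal, generated by the fibre coordinates and
$\hbar$. Call a Poisson isomorphism $\psi$ \emph{admissible} if $\psi(I)=(p)$,
if it induces the identity of the reduced algebra, and if
$\psi(\tau J_\xi)\equiv p_\xi$ modulo $\mathfrak m\,(p)$.

\emph{Local existence.} We work along a section of $\pr$ over a small open set
$O$, with coefficients in $\Ci(O)[[\hbar]]$. The generators of $I$ have
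independent Hamiltonian vector fields at the origin, modulo $\hbar$. Let $p_1$
be one of them. The formal flow-box theorem gives $u^1$ with
$\{p_1,u^1\}=1$. As in Weinstein's splitting theorem \cite{We}, we have
$\W=\W_1[[u^1,p_1]]$, where $\W_1$ is the Poisson centralizer of $u^1$ and
$p_1$. The ideal $I$ contains $p_1$ and is stable under
$\{p_1,\cdot\}=\partial/\partial u^1$. Hence it is generated by $p_1$ and
$I_1=I\cap\W_1$. The ideal $I_1$ is closed under brackets. It is generated by
the values of the other generators at $u^1=p_1=0$, whose Hamiltonian vector
fields are again independent.

After $\dim\g$ steps we have $I=(p)$, and the remaining centralizer maps
isomorphically onto the reduced algebra. A linear change of the $p_a$, with the
dual change of the $u^a$, makes the resulting isomorphism admissible. We extend
it to $\pr^{-1}(O)$ by equivariance.

\emph{Gluing.} Two admissible isomorphisms differ by an automorphism $\chi$ of
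$\W'$. On $\mathfrak m/\mathfrak m^2$ it fixes $\hbar$ and $p$, and it fixes
the coordinates $y$ of $\W_N$ modulo $p$. Since it preserves $\{p,u\}$, it
fixes $u$ modulo $y,p,\hbar$. So $\chi$ is pro-unipotent, and
$\chi^s=\exp(s\log\chi)$ is defined for all real $s$. The conditions on
$\chi^s$ are polynomial in $s$ at each finite order. They hold for integer $s$,
hence for all $s$. Taking for $s$ cut-off functions on $N$, we can glue the
local isomorphisms successively over a locally finite cover.

\emph{The connection.} The difference $Z=\psi D\psi^{-1}-D_0$ is a one-form
with values in Poisson derivations. These preserve $(p)$ and act trivially on
the reduced algebra. Since $Z$ preserves the brackets among the $u^a$ and
$p_a$, the formal Poincar\'e lemma gives a unique $a$ which vanishes at
$u=p=0$ and for which $\{a,\cdot\}$ agrees with $Z$ on $u$ and $p$. From
$Z(p)\subset(p)$ we get $\partial a/\partial u\in(p)$, and so $a\in(p)$. Now
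$Z-\{a,\cdot\}$ annihilates $u$ and $p$, so it preserves their centralizer
$\pr^*\W_N$. It is trivial on the reduced algebra, and therefore it vanishes.
The form $a$ is invariant by uniqueness.

Finally, by \eqref{eq:datum}, the two sides of the second formula have the same
Hamiltonian vector field. Both lie in $(p)$, and an element of $(p)$ which
commutes with $u$ and $p$ is zero.
\end{proof}

\begin{lemma}\label{lem:kunneth}
The quantization of $(\varpi',D_0,k^0)$ is the tensor product of two data. The
first is the pull-back of the quantization of $(\tau\pi_\red,D_N,0)$. The
second is the Moyal algebra in $(u,p)$ with the trivial connection and
$R=\hbar^{-1}k^0$.
\end{lemma}

\begin{proof}
We evaluate \eqref{eq:CFT} in a frame pulled back from $N$. Then $B$ and
$\tau\pi_\red$ involve only the variables $y$. The bivector
$\varpi_0=\partial_{p_a}\wedge\partial_{u^a}$ is constant. So no edge enters a
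vertex carrying $\varpi_0$, and its two edges end at distinct vertices, which
are ground vertices or carry $k^0$.

It follows that $\varpi_0$ does not contribute to $\widehat B$, $R'$ or
$U'_{\hbar\varpi'}(k^0)$. In the product, each vertex carrying $\varpi_0$ is
joined to the two ground vertices. Fixing these at $0$ and $1$, the weight
factorizes, and we obtain the tensor product with the Moyal product.

It remains to consider graphs with one vertex $k^0$ and $m\ge1$ vertices
$\tau\pi_\red$. Since $k^0$ does not depend on $y$, its vertex is isolated. The
weight form has degree $2m$ and is pulled back from a configuration space of
dimension $2m-2$, so it vanishes. Hence $U'_{\hbar\varpi'}(k^0)=k^0$.
\end{proof}

\subsection{Proof of Main Theorem~\ref{main3}}

\emph{Step 1: comparison of the data.} Identify the vector bundles underlying
$\W$ and $\W'$ by the linear part of $\psi$ modulo $\hbar$. Then $\psi=\exp Y$
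for an invariant fibrewise vector field $Y$, which vanishes to second order
modulo $\hbar$. Pull back the jets of $(\pi,J)$ to $C\times[0,1]$, transform
them by $\exp(tY)$, and quantize. Lemma~\ref{lem:homotopy} gives an equivalence
between the quantizations of these jets and of their image under $\psi$. It has
$T\equiv\psi$ modulo $\hbar$. It also has $\eta=O(\hbar)$, because only $R'$
has a $\D t$-part.

Next consider the classical datum on $C\times[0,1]$ given by $\varpi'$, the
connection $\D t\,\partial_t+D_0+t\{a,\cdot\}$, and
\[
\varrho=k^0+(\D t\,\partial_t+D_0-\iota_\xi)(ta)+\half t^2\{a,a\}.
\]
By Lemma~\ref{lem:normal} it joins $(\varpi',D_0,k^0)$ to the image of the jets
under $\psi$. By \eqref{eq:CFT}, its quantization gives an equivalence with
$T=\id$ and $\eta=\hbar^{-1}a+O(1)$.

We combine these equivalences with Lemma~\ref{lem:kunneth} and with
Lemma~\ref{lem:jets}, applied to $M$ and to $N$. The result is an equivalence
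between the jets of $(\star,H)$ along $C$ and the datum
\begin{equation}\label{eq:model}
\bigl(\tau{\star_N}\otimes\text{Moyal},\ D_0,\ \hbar^{-1}k^0\bigr).
\end{equation}
Its isomorphism is $\psi$ modulo $\hbar$, and we use it to identify the two
bundles of algebras. The jets of $(\star,H)$ then arise from \eqref{eq:model}
by \eqref{eq:equiv}, with $\eta=\hbar^{-1}a+O(1)$.

\emph{Step 2: the bimodule.} Let
$\E=(\pr^*\W_N)[[u]]\,|\D u|^{1/2}$, with the natural action of $G$ and the
flat connection $D_0$. The product $\tau{\star_N}$ lets $\pr^*\W_N$ act from
both sides. Let the Moyal algebra act from the left by Weyl ordering, with
$p_a\mapsto\hbar\,\partial/\partial u^a$. Then $\hbar^{-1}k^0_\xi$ acts as the
Lie derivative of half-densities in $u$. Thus $\E$ is a left module over the
algebra bundle of \eqref{eq:model}, compatibly with the connections, and
\[
(D_0-\iota_\xi)^2+\Lie_\xi=\hbar^{-1}k_\xi^0\circ{}\qquad\text{on }\E .
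\]
Put $D_\E=D_0+\eta\circ{}$. This connection has no pole in $\hbar$, since
elements of $(p)$ act by $O(\hbar)$. By \eqref{eq:equiv}, it is compatible with
the connection $D$ on $\W$, and
\begin{equation}\label{eq:module}
D_\E^2=0,\qquad \Lie_\xi-[\iota_\xi,D_\E]=\hbar^{-1}\tau H_\xi\circ{}.
\end{equation}
The flat sections of $\E$ therefore form a bimodule, with $\star$ acting from
the left and $\star_N$ from the right.

Modulo $\hbar$, the bundle $\E$ is free of rank one over the jets of $C$, and
$D_\E$ is compatible with their flat connection. So $D_\E$ is $-\delta$ plus
terms which do not lower the degree in $(y,u)$, plus $\hbar$ times a series of
fibrewise differential operators. Here $\delta$ is the Koszul differential of
$C$. We perturb the contraction $\delta^{-1}$ as in \eqref{eq:contr}, first in
the degree and then in $\hbar$. This shows that evaluation at $y=u=0$ is a
bijection on flat sections, whose inverse is a series of differential
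operators.

The values lie in a trivial line bundle over $C$ on which $G$ acts by a
positive character. It has an invariant positive section, since $C\to N$ is a
principal bundle. Using it, we identify the flat sections equivariantly with
$\Ci(C)[[\hbar]]$. Both module structures are then given by series of
bidifferential operators. Modulo $\hbar$, a function $f$ on $M$ acts as
multiplication by $f|_C$, and a function $\varphi$ on $N$ acts as
multiplication by $\pr^*\varphi$.

\emph{Step 3: the equivalence.} Let $e$ be the flat section corresponding to
the function $1$. It is invariant, so \eqref{eq:module} gives
$H_\xi\cdot e=0$. The maps $\varphi\mapsto\bar\varphi\cdot e$ and
$\varphi\mapsto e\cdot\varphi$ take values in the invariant flat sections,
which form a copy of $\Ci(N)[[\hbar]]$. Both are series of differential
operators starting with the identity. Hence there is a unique such series
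$\Theta$ with $\bar\varphi\cdot e=e\cdot\Theta\varphi$. The left ideal
generated by $H(\g)$ annihilates $e$, so \eqref{eq:red} yields
\[
e\cdot\Theta(\varphi\star_\red\varphi')
=(\bar\varphi\star\bar\varphi')\cdot e
=\bar\varphi\cdot e\cdot\Theta\varphi'
=e\cdot(\Theta\varphi\star_N\Theta\varphi').
\]
Thus $\Theta$ is an equivalence from $\star_\red$ to $\star_N$. \qed

\section*{Outlook}

Two questions are not settled here. First, Remark~\ref{rem:product} and
Proposition~\ref{prop:counter} show that, without a condition on the order, the
class of actions admitting an adapted formality lies strictly between the class
given by (H) and the class of all actions. We have no geometric description of
it. Second, the conjecture in \cite{ENST} asks that a square of curved
$L_\infty$-morphisms, built from a Drinfel'd associator, commute up to
homotopy. Main Theorem~\ref{main3} proves the corresponding statement for
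equivalence classes of star products and for the morphisms $F^\nabla$. It does
not provide the homotopy, and we have not compared $F^\nabla$ with the
morphisms of \cite{ENST}.

\end{document}
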